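\documentclass[reqno]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}

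\begin{document}

\title[The VFPDK equation near the vacuum]{The Vlasov--Fokker--Planck--Dean--Kawasaki Equation near the Vacuum: Sharp Well-Posedness and Loss of Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Vlasov--Fokker--Planck--Dean--Kawasaki equation on $\R^{2d}$ with correlated noise, bounded interaction and finite mass. We prove strong existence, pathwise uniqueness and conservation of mass for noise coefficients that vanish at zero like $f^{\gamma}$ with $\gamma\ge 1-\frac1{2d}$, and we show that this exponent is optimal. In particular, the square-root equation is well posed for $d=1$. For $d\ge2$ it has no mass-preserving solution unless the noise or the initial datum is zero, and for $d\ge3$ every solution vanishes instantly wherever the noise is active. The proofs use test functions that depend on the kinetic level.
\end{abstract}

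\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A fluctuating kinetic equation supplements a mean-field kinetic equation with a conservative noise, which accounts for the finite size of the underlying particle system. For interacting Langevin particles this leads to the Vlasov--Fokker--Planck--Dean--Kawasaki (VFPDK) equation. It was introduced with white noise in \cite{MRZ25}, and with correlated Stratonovich noise by Hao, Wu and Zimmer \cite{HWZ25}:
\begin{equation}\label{SPDE}
\partial_tf=\Delta_vf-v\cdot\nabla_xf-\nabla_v\cdot(fV\star_x\rho)+\nabla_v\cdot(vf)-\nabla_v\cdot(\sigma(f)\circ\xi_F)
\quad\text{on }(0,T)\times\R^{2d}.
\end{equation}
Here $\rho=\int f\dd v$, and $\xi_F=\dot W_F$ is white in time and correlated in $z=(x,v)$. Its local intensity is a function $F_1(x)\geq 0$. The particle system dictates the coefficient $\sigma(f)=\sqrt f$, and it has a finite and conserved mass.

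The main theorem of \cite{HWZ25} has two parts. The first gives strong well-posedness for $\sigma\in C_c^\infty((0,\infty))$, $V\in L^\infty\cap L^2$, and data in $L^1\cap L^2$ with finite second moments. The second gives a probabilistically weak solution for $\sigma(f)=\sqrt f$, $V=0$ and data in $L^1\cap L^2$, without conservation of mass, uniqueness or continuity in time. This leaves the question whether the square-root equation has a unique mass-preserving solution. We show that the answer is yes for $d=1$ and no for $d\ge2$.

We now state the results. They hold under Assumptions \ref{A-noise}--\ref{A-data}: the noise is as in \cite{HWZ25}, $|\sigma'(\zeta)|\le C\zeta^{-1/2}$ for $\zeta\geq1$, $V\in L^\infty$, and $f_0\ge0$ has bounded mass. A \emph{solution} is a renormalized kinetic solution in the sense of Definition \ref{def-sol}.

\begin{theorem}\label{thm-1}
Suppose that
\begin{equation}\label{H}
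|\sigma'(\zeta)|\le C\zeta^{-\frac1{2d}}\qquad\text{for }0<\zeta\le1,
\end{equation}
and that either $V=0$ or
\begin{equation}\label{L}
\E\int_{\R^{2d}}f_0\sqrt{\log(e+|z|+f_0)}\dd z<\infty .
\end{equation}
Then \eqref{SPDE} has a pathwise unique mass-preserving solution. It is probabilistically strong and its paths belong to $C([0,T];L^1(\R^{2d}))$. If $V=0$, any two such solutions satisfy $\E\|f_1(t)-f_2(t)\|_{L^1}\le\E\|f_{1,0}-f_{2,0}\|_{L^1}$.
\end{theorem}

Condition \eqref{H} holds for the regular coefficients of \cite{HWZ25} in every dimension, and for the square root when $d=1$. The data in \cite[Theorem 1.1(i)]{HWZ25} satisfy \eqref{L}.

\begin{theorem}\label{thm-2}
Let $\sigma(\zeta)=\sqrt\zeta$.
\begin{enumerate}[\rm(i)]
\item If $d\ge3$, every solution vanishes almost everywhere on $\Omega\times(0,T)\times\{F_1>0\}$. Thus, if $F_1>0$ almost everywhere, the only solution is $f=0$.
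\item If $d=2$, every solution satisfies, for almost every $t$ and $v$,
\[
\E\big(\|f_0\|_{L^1}-\|f(t)\|_{L^1}\big)\ge\frac\pi2\,\E\int_0^t\!\int_{\R^2}F_1(x)\one_{\{f(s,x,v)>0\}}\dd x\dd s .
\]
\item If $d\ge2$, $F_1\not\equiv0$ and $\PP(f_0\ne0)>0$, there is no mass-preserving solution, however small $T$ is.
\end{enumerate}
\end{theorem}

Theorem \ref{thm-2} applies to the solution constructed in \cite[Theorem 1.1(ii)]{HWZ25}; see Remark \ref{rem-def}. For $d\geq3$ and $F_1>0$, that solution is therefore zero for positive times. Our last result shows that the exponent in \eqref{H} is optimal in every dimension.

\begin{theorem}\label{thm-3}
Let $W_F=B$ be a Brownian motion in $\R^d$, constant in $z$. Let $\sigma(\zeta)=\zeta^\gamma$ on $[0,1]$ with $0<\gamma<1-\frac1{2d}$. If $\PP(f_0\ne0)>0$, there is no mass-preserving solution, however small $T$ is.
\end{theorem}

So, for $\sigma(\zeta)=\zeta^\gamma$ near zero, the equation is well posed for all admissible noises if and only if $\gamma\ge1-\frac1{2d}$.

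\subsection{New challenges: the It\^o correction as a fast diffusion}
The It\^o correction in \eqref{SPDE} is $\frac12\nabla_v\cdot(F_1\sigma'(f)^2\nabla_vf)$. For the square root it equals $\frac18F_1\Delta_v\log f$. The equation $\partial_tu=\Delta\log u$ has no finite-mass solutions in dimension $d\ge3$ \cite{V92}, and its maximal solutions lose mass at the rate $4\pi$ in dimension two \cite{VER96}. In the SPDE, the correction cancels against the quadratic variation in all entropy estimates. It does not cancel when one tests against a function of $v$ and takes expectations. This is the origin of Theorem \ref{thm-2}.

Free transport makes the problem harder than in the spatially homogeneous case. If the level $\zeta$ has velocity diffusivity $A(\zeta)$, then in unit time it spreads over a phase-space volume of order $A(\zeta)^d$. The critical diffusivity is thus $A(\zeta)=\zeta^{-1/d}$, which is the bound \eqref{H}. In particular, the square root is exactly critical for $d=1$. There, an isotropic phase-space cutoff leaves an error that does not tend to zero.

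\subsection{Key ideas and technical comments}\

{\bf Level-dependent boxes.} We confine the mass with boxes that are much longer in $v$ than in $x$, and whose length in $v$ grows as the level decreases. Averaging over many sizes shows that the mass outside a ball of radius $R$ is at most an initial tail plus $C(\log R)^{-2/3}$. Since $\frac23>\frac12$, this gives $\nabla_vf\in L^1_{t,z}$, which is what the interaction term requires. We use neither second moments nor the Fisher information.

{\bf Existence by comparison.} The approximating coefficients agree with $\sigma$ on larger and larger ranges of levels. The estimate that proves uniqueness then shows that the approximations are Cauchy on the original probability space. No compactness argument is needed.

{\bf Loss of mass.} Theorem \ref{thm-2} is proved by testing against a truncated Newtonian potential in $v$. For Theorem \ref{thm-3} we follow two levels at once. The noise translates them at different speeds, which forces mass down to the level zero.

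{\bf Scope.} The existence proof uses \cite[Theorem 1.1(i)]{HWZ25} for the approximations; it is restated as Proposition \ref{prop-HWZ}. The other proofs do not depend on it. We do not know whether \eqref{L} can be dropped when $V\ne0$, and we do not construct nonzero solutions that lose mass. As in \cite{HWZ25}, the noise has $F_3\in L^1$, which excludes translation-invariant noises that vary in $v$.

\subsection{Comments on the literature}\

{\bf Conservative SPDEs.} The kinetic formulation goes back to \cite{LPT94,CP03}. Renormalization away from zero, the cancellations in the doubling of variables, and the use of mass conservation to control the kinetic measure near zero are due to Fehrman and Gess \cite{FG24}. Section \ref{sec-4} adapts their argument, together with the treatment of the interaction in \cite{WWZ22,HWZ25} and of atoms in time in \cite{DV10}. The square-root equation without transport is well understood on the torus and on bounded domains \cite{FG24,F25,J26}, and on the whole space around a positive constant density \cite{FG25}. In those settings the loss of mass described here does not occur. The mechanism behind Theorem \ref{thm-3} is that of the stochastic averaging lemmas in \cite{GS17}.

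{\bf Fast diffusion.} Cutoff proofs of mass conservation go back to \cite{HP85}, and the potential-theoretic obstruction in Section \ref{sec-6} is modelled on the deterministic theory \cite{V92,VER96}. Deterministic kinetic equations with the diffusion $\Delta_vf^m$ were studied recently in \cite{BCD26,BDM26,HWZ26}. The closest result to our confinement estimate is that of Hao, Wu and Zhang \cite{HWZ26}. They prove conservation of mass for $m\ge1-\frac1d$ if $d\ge2$, and for $m>0$ if $d=1$. Under the correspondence $m=2\gamma-1$, the square root in $d=1$ is the logarithmic endpoint $m=0$, which they exclude.

\subsection{Structure of the paper}
Section \ref{sec-2} contains the assumptions and the notion of solution. Section \ref{sec-3} gives the a priori estimates. Theorem \ref{thm-1} is proved in Sections \ref{sec-4} and \ref{sec-5}, Theorem \ref{thm-2} in Section \ref{sec-6}, and Theorem \ref{thm-3} in Section \ref{sec-7}.

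\section{Preliminaries}\label{sec-2}

\subsection{Notations}
We work on a stochastic basis satisfying the usual conditions, with independent $d$-dimensional Brownian motions $(B^k)_{k\geq1}$. Put $\cO=\R^{2d}\times(0,\infty)$, with points $(z,\zeta)$, and $\la g,h\ra=\int_\cO gh\dd z\dd\zeta$. The norm of $L^1(\R^{2d})$ is $\|\cdot\|_1$. For a measure $p$ on $[0,T]\times\cO$, the symbol $\int_0^tg\dd p$ denotes the integral over $[0,t]\times\cO$, and $p_t(J)=p([0,t]\times\R^{2d}\times J)$.

Fix a smooth, radial, nonincreasing $\phi:\R^d\to[0,1]$ with $\phi=1$ on $\{|v|\le1\}$ and $\phi=0$ on $\{|v|\geq2\}$. The cutoff $\alpha_R(z)=\phi(x/R)\phi(v/R)$, $R\geq1$, satisfies
\begin{equation}\label{alpha}
|v\cdot\nabla_x\alpha_R|+|v\cdot\nabla_v\alpha_R|+|\nabla_v\alpha_R|+|\Delta_v\alpha_R|\le C\one_{\{|z|\ge R\}}.
\end{equation}
Fix also a smooth $\varphi:\R\to[0,1]$ with $\varphi=0$ on $(-\infty,1]$, $\varphi=1$ on $[2,\infty)$ and $\varphi'>0$ on $(1,2)$. We set
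\[
\varphi_\beta(\zeta)=\varphi(\zeta/\beta),\qquad \theta_N(\zeta)=1-\varphi(|\log\zeta|/N).
\]
Thus $\theta_N=1$ on $[e^{-N},e^N]$, $\supp\theta_N\subset[e^{-2N},e^{2N}]$ and $|\zeta\theta_N'|\le C/N$.

\subsection{Assumptions: noise, coefficients, data}

\begin{assumption}\label{A-noise}
$W_F=\sum_ke_k(z)B^k(t)$, where the $e_k$ are smooth and
\[
F_1=\sum_ke_k^2\in L^\infty,\qquad F_2=\sum_ke_k\nabla_ve_k=0,\qquad F_3=\sum_k|\nabla_ve_k|^2\in L^1\cap L^\infty .
\]
In particular, $F_1$ depends only on $x$.
\end{assumption}

The hypotheses of \cite[Section 2.2]{HWZ25} imply Assumption \ref{A-noise}, as is shown there.

\begin{assumption}\label{A-sigma}
$\sigma\in C([0,\infty))\cap C^\infty((0,\infty))$, $\sigma(0)=0$, and $|\sigma'(\zeta)|\le C\zeta^{-1/2}$ for $\zeta\ge1$.
\end{assumption}

\begin{assumption}\label{A-data}
$V\in L^\infty(\R^d;\R^d)$. The datum $f_0\ge0$ is $\mathcal F_0$-measurable, and $\|f_0\|_1\le K$ almost surely for a constant $K$.
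\end{assumption}

Unless stated otherwise, constants depend only on $d$, $T$, $K$, the norms above, and the constants in the bounds on $\sigma'$.

\subsection{Definition of solutions}
Let $\chi=\one_{\{0<\zeta<f\}}$, $\chi_0=\one_{\{0<\zeta<f_0\}}$, $b=V\star_x\rho$ and $a(x,\zeta)=\frac12F_1(x)\sigma'(\zeta)^2$. Define
\[
\cL\psi=v\cdot\nabla_x\psi+(b-v)\cdot\nabla_v\psi+d\,\zeta\partial_\zeta\psi+(1+a)\Delta_v\psi,\qquad
Y_k\psi=e_k\sigma'\nabla_v\psi-\sigma\,\partial_\zeta\psi\,\nabla_ve_k .
\]

\begin{definition}\label{def-sol}
A \emph{solution} is a progressively measurable $f\ge0$, with $\|f(t)\|_1\le\|f_0\|_1$ for almost every $(\omega,t)$, for which there is an adapted nonnegative random Radon measure $p$ on $[0,T]\times\cO$ with the following properties.
\begin{enumerate}[(a)]
\item Regularity: almost surely $\nabla_vH(f)\in L^2_{\rm loc}([0,T]\times\R^{2d})$ whenever $H'\in C_c^\infty((0,\infty))$, and $p\ge\delta_{f=\zeta}|\nabla_vf|^2$. Here $\nabla_vf$ is defined through these truncations on $\{f>0\}$, and is zero on $\{f=0\}$.
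\item Vanishing at infinity: $\liminf_{M\to\infty}\E\,p_T([M,M+1])=0$.
\item The equation: for every $\psi\in C_c^\infty(\cO)$, almost surely, for almost every $t$,
\begin{equation}\label{kin}
\begin{aligned}
\la\chi(t),\psi\ra+\int_0^t\partial_\zeta\psi\dd p={}&\la\chi_0,\psi\ra+\int_0^t\la\chi,\cL\psi\ra\dd s+\sum_k\int_0^t\la\chi,Y_k\psi\ra\cdot\mathrm dB^k\\
&+\frac12\int_0^t\!\int F_3\,\sigma(f)^2(\partial_\zeta\psi)(z,f)\dd z\dd s .
\end{aligned}
\end{equation}
\end{enumerate}
The solution is \emph{mass-preserving} if $\|f(t)\|_1=\|f_0\|_1$ for almost every $(\omega,t)$.
\end{definition}

\begin{remark}\label{rem-def}
By the chain rule, \eqref{kin} is the kinetic identity of \cite[Definitions 2.6 and 6.1]{HWZ25}, with all derivatives moved to $\psi$. The solutions of \cite[Theorem 1.1(i)]{HWZ25} are thus solutions in our sense. So are those of \cite[Theorem 1.1(ii)]{HWZ25}: their kinetic measure is a vague limit of measures with bounded expected total mass \cite[Proposition 6.3]{HWZ25}, which gives (b).

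Conservation of mass is an essential requirement. Without it, both here and in \cite[Definition 6.1]{HWZ25}, the pair $f=0$, $p=\delta_0(\mathrm dt)(f_0-\zeta)_+\dd z\dd\zeta$ is a solution for every $f_0$.
\end{remark}

An atom of $p$ at time $T$ plays no role and is discarded. Since $0\le\chi\le1$, applying \eqref{kin} to a countable dense family of test functions shows that $\chi$ agrees for almost every $t$ with a weakly-$*$ c\`adl\`ag process. We use this version, with $\chi(0-)=\chi_0$ and $f(t)=\int\chi(t)\dd\zeta$. The functions $\chi(t\pm)$ take values in $[0,1]$, are nonincreasing in $\zeta$, and have integral at most $\|f_0\|_1$. Identity \eqref{kin} then holds for all $t$. It extends to test functions that depend smoothly on time, with $\partial_t+\cL$ in place of $\cL$.

We call a smooth $\psi(t,z,\zeta)$ \emph{admissible} if it is nondecreasing in $\zeta$, vanishes on $\{\zeta\le\beta\}$ for some $\beta>0$, and $\psi$, $\partial_t\psi$, $\zeta\partial_\zeta\psi$, $\nabla_v\psi$, $\Delta_v\psi$, $v\cdot\nabla_x\psi$, $v\cdot\nabla_v\psi$ are bounded.

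\begin{lemma}\label{lem-mean}
For every solution, every admissible $\psi$ and every $t\in[0,T]$,
\begin{equation}\label{mean}
\E\la\chi(t),\psi(t)\ra+\E\int_0^t\partial_\zeta\psi\dd p=\E\la\chi_0,\psi(0)\ra+\E\int_0^t\Big[\la\chi,(\partial_s+\cL)\psi\ra+\frac12\int F_3\sigma(f)^2(\partial_\zeta\psi)(z,f)\dd z\Big]\dd s .
\end{equation}
In particular, $\E\,p_T(J)<\infty$ for every compact $J\subset(0,\infty)$.
\end{lemma}

\begin{proof}
Test with $\psi\,\alpha_R(z)(1-\varphi(\zeta-M+1))$. The stochastic integrand is bounded in $\ell^2$, so the martingale has mean zero. On $\{\zeta\ge\beta\}$ the function $a$ is bounded and $\sigma^2\le C_\beta\zeta$. By \eqref{alpha}, the terms in which a derivative falls on a cutoff are bounded by
\[
C_\psi\Big(\E\,p_T([M,M+1])+\E\int_0^T\!\int f\big(\one_{\{|z|\ge R\}}+\one_{\{f\ge M\}}\big)\dd z\dd s\Big).
\]
Let $R\to\infty$, and $M\to\infty$ along a sequence given by (b). The term with $\partial_\zeta\psi\dd p$ converges by monotone convergence, and the others by dominated convergence.
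\end{proof}

We record two consequences when $\sigma^2\le C\zeta$. First, if $\psi=\psi(\zeta)$ is admissible, then
\begin{equation}\label{level}
\E\la\chi(t),\psi\ra+\E\int_0^t\psi'\dd p\le\E\la\chi_0,\psi\ra+C\|\zeta\psi'\|_\infty .
\end{equation}
For mass-preserving solutions and almost every $t$, one may add a constant to $\psi$ in \eqref{level}. Second, if $\psi=\varphi_\beta(\zeta)\Psi$, then the terms containing $\varphi_\beta'$ on the right of \eqref{mean} are bounded in absolute value by $C\|\Psi\|_\infty\cR_\beta$, where
\begin{equation}\label{Rbeta}
\cR_\beta:=\E\int_0^T\!\int\big(f\wedge\beta+F_3\one_{\{\beta\le f\le2\beta\}}\big)\dd z\dd s\longrightarrow0\qquad\text{as }\beta\to0 .
\end{equation}

\section{A priori estimates}\label{sec-3}

Throughout this section we assume \eqref{H}. Then $a\le C\zeta^{-1/d}$ and $\sigma^2\le C\zeta$ for all $\zeta>0$.

\subsection{Confinement}
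For integers $N\ge1$, put
\[
\mu(N)=\esssup_{t\le T}\E\int_{|z|>2^N}f(t)\dd z,\qquad \mu_0(N)=\E\int_{|z|>2^N}f_0\dd z .
\]

\begin{proposition}\label{prop-tail}
Every solution satisfies $\mu(16N)\le C\big(\mu_0(N)+N^{-2/3}\big)$.
\end{proposition}

\begin{proof}
Fix $h\in[1/N,1]$ and an integer $j$ with $N\le j<2N$. Set
\[
X=2^j,\qquad R=\frac Xh,\qquad\beta=\frac{h^2}{(XR)^d},\qquad r(\zeta)=R\Big(1+\frac\beta\zeta\Big)^{\frac1{4d}},\qquad
\Psi=1-\phi\Big(\frac xX\Big)\phi\Big(\frac v{r(\zeta)}\Big).
\]
We add the index $j$ when needed. For $\zeta\ge\beta$ we have $R\le r\le2R$. For $\zeta\le\beta$, $r$ is comparable to $R(\beta/\zeta)^{1/(4d)}$, and so
\begin{equation}\label{rq}
\int_0^\beta r^q\dd\zeta\le C\beta R^q\qquad(0\le q\le d+1).
\end{equation}
Since $0\le-\zeta r'/r\le\frac1{4d}$, we also have
\begin{equation}\label{mono}
0\le\zeta\partial_\zeta\Psi\le\frac1{4d}\,v\cdot\nabla_v\Psi\le C\one_{\{r\le|v|\le2r\}} .
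\end{equation}
Thus $\varphi_\eps\Psi$ is admissible. We use it in \eqref{mean}, drop the measure term, and let $\eps\to0$ using \eqref{Rbeta}. It remains to bound $\la\chi,(\cL\Psi)_+\ra$ and the term with $F_3$.

{\bf The linear terms.} By \eqref{mono}, $-v\cdot\nabla_v\Psi+d\zeta\partial_\zeta\Psi\le0$. Moreover, $|b\cdot\nabla_v\Psi|+|\Delta_v\Psi|\le C/R\le Ch$.

{\bf The It\^o correction.} We have $a|\Delta_v\Psi|\le C\zeta^{-1/d}r^{-2}\one_{\{|x|\le2X,\,|v|\le2r\}}$. The levels $\zeta\le\beta$ contribute at most
\[
CX^d\int_0^\beta\zeta^{-1/d}r^{d-2}\dd\zeta\le CX^dR^{d-2}\beta^{1-1/d}=Ch^{3-2/d}\le Ch .
\]
The integral converges because $\frac1d+\frac{d-2}{4d}<1$ for all $d\ge1$. For $\zeta\ge\beta$ we use $\int\chi\dd z\le K/\zeta$. With $s=(XR)^d\zeta$, these levels contribute at most
\[
\frac C{R^2}\int_\beta^\infty\zeta^{-1/d}\min\{(XR)^d,\zeta^{-1}\}\dd\zeta=Ch\int_{h^2}^\infty s^{-1/d}\min\{1,s^{-1}\}\dd s\le Ch\log\frac eh .
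\]

{\bf The transport term.} We have $|v\cdot\nabla_x\Psi|\le C(r/X)\one_{\{X\le|x|\le2X,\,|v|\le2r\}}$. By \eqref{rq}, the levels $\zeta\le\beta$ contribute at most $CX^{d-1}\beta R^{d+1}=Ch$. The other levels contribute at most $Ch^{-1}\int_{X\le|x|\le2X}f\dd z$.

{\bf The $F_3$ term.} By \eqref{mono}, $\sigma^2\partial_\zeta\Psi_j\le C\one_{\{r_j\le|v|\le2r_j\}}$. Since $R_{j+1}=2R_j$ and $\beta_{j+1}=4^{-d}\beta_j$, we have $r_{j+1}\ge\sqrt2\,r_j$. Each point $(v,\zeta)$ therefore lies in at most three of these sets. The sum over $j$ of the $F_3$ terms is at most $CT\|F_3\|_{L^1}$.

{\bf Conclusion.} We have $\Psi=0$ for $|z|\le2^N$, so $\E\la\chi_0,\Psi\ra\le\mu_0(N)$. We have $\Psi=1$ if $\zeta\ge\beta$ and $|z|>6R$, and $6R\le2^{4N}$. By \eqref{rq}, the set $\{\Psi\ne1,\ \zeta<\beta\}$ has measure at most $Ch^2$. Hence $\int_{|z|>2^{4N}}f\dd z\le\la\chi,\Psi\ra+Ch^2$. We average over the $N$ values of $j$. The annuli $\{2^j<|x|<2^{j+1}\}$ are disjoint and $1/N\le h$, so
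\begin{equation}\label{rec}
\mu(4N)\le\mu_0(N)+Ch\log\frac eh+\frac{C\mu(N)}{hN}.
\end{equation}
With $h=N^{-1/2}$ and $\mu\le K$, this gives $\mu(4N)\le\mu_0(N)+CN^{-1/2}\log(eN)$. Now apply \eqref{rec} with $4N$ in place of $N$ and $h=N^{-3/4}$. We obtain $\mu(16N)\le C\mu_0(N)+CN^{-3/4}\log(eN)$.
\end{proof}

\subsection{The kinetic measure and the velocity gradient}
The next two bounds are uniform over all data dominated by a fixed $f_0$, and over all coefficients and kernels satisfying our hypotheses with the same constants.

\begin{proposition}\label{prop-meas}
There is a sequence $\varpi_N\to0$ such that every mass-preserving solution satisfies
\[
\E\la\chi_0,1-\theta_N\ra+\E\int_0^T|\theta_N'|\dd p\le\varpi_N .
\]
\end{proposition}

\begin{proof}
The first term tends to zero by dominated convergence. Apply \eqref{level} to $\varphi(N^{-1}\log\zeta)$ and, using conservation of mass, to $-\varphi(-N^{-1}\log\zeta)$. The derivatives of these two functions add up to $|\theta_N'|$. Letting $t\uparrow T$ gives
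\[
\E\int_0^T|\theta_N'|\dd p\le\E\int(f_0-e^N)_+\dd z+\esssup_{t\le T}\E\int f(t)\wedge e^{-N}\dd z+\frac CN .
\]
The middle term is at most $\mu(L)+C4^{dL}e^{-N}$ for every $L$. Now use Proposition \ref{prop-tail}.
\end{proof}

\begin{proposition}\label{prop-grad}
Under \eqref{L}, every mass-preserving solution satisfies $\E\int_0^T\|\nabla_vf\|_1\dd t\le C$, where $C$ also depends on the quantity in \eqref{L}.
\end{proposition}

\begin{proof}
The function $1+\sum_NN^{-1/2}\one_{\{|z|>2^N\}}$ is comparable to $\sqrt{\log(e+|z|)}$, and $\sum_N N^{-1/2-2/3}<\infty$. Hence Proposition \ref{prop-tail} and \eqref{L} give
\begin{equation}\label{logmom}
\esssup_{t\le T}\E\int f(t)\sqrt{\log(e+|z|)}\dd z\le C .
\end{equation}
Let $\ell(\zeta)=(1+\log^2\zeta)^{1/4}$ and $\psi(\zeta)=\int_1^\zeta\frac{\mathrm ds}{s\ell(s)}$. Then $|\psi|\le2|\log\zeta|^{1/2}$ and $\ell\le1+|\psi|$. By \eqref{L}, $\E\la\chi_0,\psi_+\ra\le C$. Splitting the levels at $\zeta=(e+|z|)^{-2d-1}$ and using \eqref{logmom}, we get $\E\la\chi(t),\psi_-\ra\le C$ for almost every $t$.

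Apply \eqref{level} to $\int_1^\zeta\theta_N\psi'\dd s$, which is admissible up to an additive constant. Letting $N\to\infty$, we obtain
\[
\esssup_{t\le T}\E\la\chi(t),|\psi|\ra+\E\int_0^T\psi'\dd p\le C .
\]
On $\{f>0\}$ we have $|\nabla_vf|\le f\ell(f)+\psi'(f)|\nabla_vf|^2$. Also $f\ell(f)\le C\int_{f/2}^f\ell\dd\zeta\le C\int_0^f(1+|\psi|)\dd\zeta$. The claim follows from Definition \ref{def-sol}(a).
\end{proof}

\section{The uniqueness of solutions}\label{sec-4}

The following estimate allows different coefficients and kernels, so that it also applies to approximations.

\begin{proposition}\label{prop-comp}
For $i=1,2$, let $f_i$ be a solution with datum $f_{i,0}$, kernel $V_i$ and coefficient $\sigma_i$, where $\sigma_i^2\le C\zeta$. Suppose that both are driven by the same noise. Let $\theta\in C_c^\infty((0,\infty);[0,1])$, and suppose that $\sigma_1=\sigma_2$ near $\supp\theta$. Put $\lambda_t=2\|V_2\|_\infty\|\nabla_vf_1(t)\|_1$, with $\lambda=0$ if $V_2=0$. Assume that $\lambda\in L^1(0,T)$ almost surely, and let $w_t=\exp(-\int_0^t\lambda_s\dd s)$. Then, for every stopping time $\tau\le T$,
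\begin{equation}\label{comp}
\begin{aligned}
\E\big[w_\tau\|f_1(\tau)-f_2(\tau)\|_1\big]\le{}&\E\|f_{1,0}-f_{2,0}\|_1+2\E\la\chi_{1,0},1-\theta\ra+2\sum_{i=1}^2\E\int_0^T|\theta'|\dd p_i\\
&+C\|\zeta\theta'\|_\infty+2\E\int_0^T\!\int\theta(f_1)|\nabla_vf_1|\,|(V_1-V_2)\star_x\rho_1|\dd z\dd t .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Let $J\subset(0,\infty)$ be a compact neighbourhood of $\supp\theta$ on which $\sigma_1=\sigma_2=:\sigma$. Let $\kappa^\delta$ be a standard even mollifier on $\R$, with $\delta$ small. For $\eta\in\supp\theta$, set
\[
u_i=\int\chi_i\,\kappa^\delta(\zeta-\eta)\dd\zeta,\qquad\kappa_i=\kappa^\delta(f_i-\eta),\qquad s_i=\sigma(f_i),\qquad s_i'=\sigma'(f_i).
\]
For almost every $t$ we have $\nabla_vu_i=\kappa_i\nabla_vf_i$ and $\partial_\eta u_i=-\kappa_i$. The functions $u_i,\kappa_i$ are bounded, and they vanish outside $\{f_i\ge\min J\}$, which has measure at most $K/\min J$. By Lemma \ref{lem-mean},
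\begin{equation}\label{L2J}
\E\int_0^T\!\int\one_J(f_i)|\nabla_vf_i|^2\dd z\dd t<\infty .
\end{equation}
Let $p_i^\delta$ be the convolution of $p_i$ with $\kappa^\delta$ in the level variable. By \eqref{kin} and the chain rule, in the sense of distributions in $z$,
\begin{align*}
\mathrm du_i={}&\Big[-v\cdot\nabla_xu_i+(v-b_i)\cdot\nabla_vu_i+d\,f_i\kappa_i+\nabla_v\cdot\big((1+\tfrac12F_1s_i'^2)\nabla_vu_i\big)-\tfrac12\partial_\eta(F_3s_i^2\kappa_i)\Big]\mathrm dt\\
&+\partial_\eta p_i^\delta(\mathrm dt)-\sum_k\kappa_i\nabla_v(e_ks_i)\cdot\mathrm dB^k .
\end{align*}
A superscript $\eps$ will denote a standard mollification in $z$. We apply It\^o's product rule to
\[
w_t\int\theta(\eta)\alpha_R(z)u_1^\eps u_2^\eps\dd z\dd\eta
\]
and take expectations at time $\tau$. The martingale has a bounded integrand and drops out. The jumps are accounted for by integrating $u_2^\eps(t)$ against $\partial_\eta p_1^{\delta,\eps}$, and $u_1^\eps(t-)$ against $\partial_\eta p_2^{\delta,\eps}$. We then let $\eps\to0$ and $R\to\infty$, in this order.

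{\bf The measure terms.} Integrate by parts in $\eta$. We have $0\le u_2^\eps\le1$ and $-\partial_\eta u_2^\eps\ge0$ at all times, and $p_1^\delta\ge\kappa_1|\nabla_vf_1|^2\dd z\dd t$. Hence
\[
\int\theta\alpha_Ru_2^\eps\,\partial_\eta p_1^{\delta,\eps}(\mathrm dt)\ge\Big(\int\theta\alpha_R\,\kappa_2^\eps\,(\kappa_1|\nabla_vf_1|^2)^\eps\Big)\mathrm dt-\int|\theta'|\,p_1^\delta(\mathrm dt),
\]
where the integrals are over $(z,\eta)$. The same holds with the indices exchanged.

{\bf The $x$-transport terms.} The commutator $(v\cdot\nabla_xu_i)^\eps-v\cdot\nabla_xu_i^\eps$ is the convolution of $u_i$ with a rescaling of a fixed test function of mean zero. It therefore tends to zero in $L^2$. The two transport terms converge to $\int\theta u_1u_2\,v\cdot\nabla_x\alpha_R$.

{\bf The remaining terms.} After integrating by parts in $v$ or $\eta$, each remaining term is a product of two factors that converge in $L^2_{\rm loc}$, by \eqref{L2J}. For the covariation the factors take values in $\ell^2$, and $F_2=0$ gives
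\[
\sum_k\nabla_v(e_ks_1)\cdot\nabla_v(e_ks_2)=F_1s_1's_2'\nabla_vf_1\cdot\nabla_vf_2+F_3s_1s_2 .
\]
All terms containing a derivative of $\alpha_R$ vanish as $R\to\infty$, by \eqref{alpha} and \eqref{L2J}.

With $\Pi^\delta=\int\theta u_1u_2\dd z\dd\eta$, we arrive at
\begin{equation}\label{Pi}
\begin{aligned}
\E\Big[w_\tau\Pi^\delta(\tau)+\int_0^\tau\lambda w\Pi^\delta\dd t\Big]\ge{}&\E\,\Pi^\delta(0-)-\sum_{i}\E\int_0^T|\theta'|*\kappa^\delta\dd p_i\\
&+\E\int_0^\tau w\,(I^{\rm err}+I^{\rm cut}+I^{\rm dam}+I^{\rm ker})\dd t,
\end{aligned}
\end{equation}
where
\begin{align*}
I^{\rm err}&=\int\theta\kappa_1\kappa_2\Big[|\nabla_vf_1-\nabla_vf_2|^2-\tfrac12F_1(s_1'-s_2')^2\nabla_vf_1\cdot\nabla_vf_2-\tfrac12F_3(s_1-s_2)^2\Big],\\
I^{\rm cut}&=\frac12\int\theta'F_3\,(s_1^2\kappa_1u_2+s_2^2\kappa_2u_1),\\
I^{\rm dam}&=d\int\theta\,(f_1\kappa_1u_2+f_2\kappa_2u_1-u_1u_2),\qquad
I^{\rm ker}=-\int\theta u_2\,(b_1-b_2)\cdot\nabla_vu_1 .
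\end{align*}
We now let $\delta\to0$.

{\bf The error term.} We have $\int\kappa_1\kappa_2\dd\eta\le C\delta^{-1}\one_{\{|f_1-f_2|\le2\delta\}}$, and $\sigma,\sigma'$ are Lipschitz on $J$. By \eqref{L2J} and $F_3\in L^1$, the negative part of $I^{\rm err}$ is $O(\delta)$ in $L^1(\Omega\times(0,T))$.

{\bf The cutoff and damping terms.} Since $\sigma^2\le C\zeta$, we have $|I^{\rm cut}|\le C\|F_3\|_{L^1}\|\zeta\theta'\|_\infty$ for small $\delta$. Next, $|f_i-\eta|\le\delta$ where $\kappa_i\ne0$, and $\kappa_1u_2+\kappa_2u_1=-\partial_\eta(u_1u_2)$. Therefore
\[
I^{\rm dam}=d\int\eta\,\theta'u_1u_2+O(\delta)\ge-dK\|\zeta\theta'\|_\infty+O(\delta).
\]

{\bf The kernel term.} We have $|I^{\rm ker}|\le\int(\theta*\kappa^\delta)(f_1)|\nabla_vf_1||b_1-b_2|\dd z$. As $\delta\to0$, this converges in $L^1(\Omega\times(0,T))$ to a limit that is at most
\[
\tfrac12\lambda_t\|f_1-f_2\|_1+\int\theta(f_1)|\nabla_vf_1|\,|(V_1-V_2)\star_x\rho_1|\dd z .
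\]

{\bf Conclusion.} Put $D(t)=\|f_{1,0}\|_1+\|f_{2,0}\|_1-2\la\chi_1(t)\chi_2(t),\theta\ra$. Since $|\chi_1-\chi_2|\le\chi_1+\chi_2-2\chi_1\chi_2$, we have $D(t)\ge\|f_1(t)-f_2(t)\|_1$. Also
\[
D(0-)\le\|f_{1,0}-f_{2,0}\|_1+2\la\chi_{1,0},1-\theta\ra .
\]
We have $\Pi^\delta\to\la\chi_1\chi_2,\theta\ra$ boundedly, and $w_\tau+\int_0^\tau\lambda w\dd t=1$. So \eqref{Pi} bounds $\E[w_\tau D(\tau)+\int_0^\tau\lambda wD\dd t]$ by the right-hand side of \eqref{comp} plus $\E\int_0^\tau\lambda w\|f_1-f_2\|_1\dd t$. The last term is absorbed on the left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}: uniqueness and contraction]
Let $f_1,f_2$ be mass-preserving solutions with the same $\sigma$, $V$ and noise. If $V\neq0$, Proposition \ref{prop-grad} gives $w_T>0$ almost surely. Take $\theta=\theta_N$ in \eqref{comp} and let $N\to\infty$. By Proposition \ref{prop-meas},
\[
\E\big[w_t\|f_1(t)-f_2(t)\|_1\big]\le\E\|f_{1,0}-f_{2,0}\|_1 .
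\]
This proves uniqueness. For $V=0$ we have $w=1$, which gives the contraction.
\end{proof}

\section{The existence of solutions}\label{sec-5}

We use the following result for regular coefficients.

\begin{proposition}[{\cite[Theorem 1.1(i) and Proposition 2.8]{HWZ25}}]\label{prop-HWZ}
In addition to the standing assumptions, let $\sigma\in C_c^\infty((0,\infty))$, $V\in L^2$ and $\E\int(f_0^2+|z|^2f_0)\dd z<\infty$. Then \eqref{SPDE} has a probabilistically strong solution with $p=\delta_{f=\zeta}|\nabla_vf|^2$. Almost surely, \eqref{kin} and $\|f(t)\|_1=\|f_0\|_1$ hold for every $t\in[0,T]$, with $\chi(t)=\one_{\{0<\zeta<f(t)\}}$.
\end{proposition}

These solutions are continuous in $L^1$. Indeed, $\chi$ is weakly-$*$ continuous because $p$ has no atoms in time, and $\|f(t)-f(s)\|_1=2\|f_0\|_1-2\la\chi(t),\chi(s)\ra$.

\begin{proof}[Proof of Theorem \ref{thm-1}: existence]
Let $(f_n,p_n)$ be given by Proposition \ref{prop-HWZ} for
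\[
\sigma_n=\theta_n\sigma,\qquad V_n=V\one_{\{|x|\le n\}},\qquad f_{0,n}=(f_0\wedge n)\one_{\{|z|\le n\}} .
\]
Since $|\sigma_n'|\le|\sigma'|+C|\sigma|/\zeta$, Assumption \ref{A-sigma} and \eqref{H} hold uniformly in $n$. Hence so do the estimates of Section \ref{sec-3}. By \eqref{level}, $\sup_n\E\,(p_n)_T(J)<\infty$ for every compact $J\subset(0,\infty)$.

{\bf The approximations are Cauchy.} Let $m>n>2N$, and apply \eqref{comp} to $f_n,f_m$ with $\theta=\theta_N$. We have $\theta_N(f_n)\le e^{2N}f_n$ and
\[
\int\rho_n|(V_n-V_m)\star_x\rho_n|^2\dd x\le C\iint_{|x-y|>n}\rho_n(x)\rho_n(y)\dd x\dd y\le C\int_{|x|>n/2}\rho_n\dd x .
\]
By the Cauchy--Schwarz inequality and Proposition \ref{prop-tail}, the last term of \eqref{comp} tends to zero as $n\to\infty$, for fixed $N$. Proposition \ref{prop-meas} then gives
\[
\lim_{n\to\infty}\ \sup_{m>n}\ \sup_\tau\ \E\big[w_\tau\|f_n(\tau)-f_m(\tau)\|_1\big]=0 .
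\]
Given $\eps>0$, let $\tau$ be the first time at which $\|f_n-f_m\|_1\ge\eps$, capped at $T$. By Proposition \ref{prop-grad}, or trivially if $V=0$, we have $\PP(w_T<e^{-L})\le C/L$. Thus
\[
\PP\Big(\sup_{t\le T}\|f_n(t)-f_m(t)\|_1\ge\eps\Big)\le\frac{e^L}\eps\,\E\big[w_\tau\|f_n(\tau)-f_m(\tau)\|_1\big]+\frac CL .
\]
Hence $f_n$ converges in probability in $C([0,T];L^1)$. The limit $f$ is nonnegative and adapted, and $\|f(t)\|_1=\|f_0\|_1$ for all $t$.

{\bf The equation.} We have $\chi_n\to\chi$ in $C([0,T];L^1(\cO))$ and $V_n\star_x\rho_n\to V\star_x\rho$ locally uniformly, both in probability. Also $\sigma_n=\sigma$ on the support of a given test function when $n$ is large. So every term of \eqref{kin} not involving $p_n$ converges in probability, uniformly in $t$. Therefore $\int_0^t\partial_\zeta\psi\dd p_n$ converges in the same sense.

Let $g\in C_c^\infty(\cO)$ and $G=\int_0^\zeta g\dd\zeta'$. For large $N$ we have $g=\partial_\zeta(G\theta_N)-G\theta_N'$, and $\E\int_0^T|G\theta_N'|\dd p_n\le\|G\|_\infty\varpi_N$. Hence $t\mapsto\int_0^tg\dd p_n$ is Cauchy in probability in $C([0,T])$. We use a countable dense family of such $g$ and pass to a subsequence. Then, almost surely, $f_n\to f$ and $p_n$ converges vaguely to an adapted measure $p$ without atoms in time. The pair $(f,p)$ satisfies \eqref{kin}.

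{\bf The kinetic measure.} Let $H'\in C_c^\infty((0,\infty))$ and $0\le g\in C_c([0,T]\times\R^{2d})$. Almost surely,
\[
\int g|\nabla_vH(f_n)|^2\dd z\dd t=\int gH'(\zeta)^2\dd p_n\longrightarrow\int gH'(\zeta)^2\dd p .
\]
Since $H(f_n)\to H(f)$ in $L^2_{\rm loc}$, weak lower semicontinuity gives $\int g|\nabla_vH(f)|^2\le\int gH'^2\dd p$. Sums of products $gH'^2$ approximate every nonnegative test function, so (a) holds.

By Fatou's lemma, $\E\int_0^T|\theta_N'|\dd p\le\varpi_N$. On $[e^{4N/3},e^{5N/3}]$ we have $|\theta_N'|\ge c/(N\zeta)$, and $1/(N\zeta)$ has integral $1/3$ there. For large $N$, some unit interval in this range therefore satisfies $\E\,p_T([M,M+1])\le C\varpi_N$. This proves (b).
\end{proof}

\section{The square-root coefficient in dimension \texorpdfstring{$d\ge2$}{d>=2}}\label{sec-6}

In this section $\sigma(\zeta)=\sqrt\zeta$, so that $a=F_1/(8\zeta)$.

\begin{proof}[Proof of Theorem \ref{thm-2}\,{\rm(i)} and {\rm(ii)}]
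Let $\eta\in C_c^\infty(\R^d)$ be a radial probability density, and let $\eta_R=R^{-d}\eta(\cdot/R)$ for $R\geq2$. Define
\[
\Phi_R(v)=\int_{|v|}^\infty\frac1{|\mathbb S^{d-1}|\,r^{d-1}}\int_{r/R<|v'|<r}\eta(v')\dd v'\dd r .
\]
This function is nonnegative, smooth and compactly supported. It satisfies
\[
\Delta\Phi_R=\eta_R-\eta,\qquad|\nabla\Phi_R|\le C(1+|v|)^{1-d}.
\]
In this proof constants may depend on $\eta$. For $d\ge3$, $\Phi_R$ is bounded uniformly in $R$. For $d=2$, $\Phi_R\le\Phi_R(0)=\frac1{2\pi}\log R$. In both cases $\Phi_R/\log R\to c_d$ pointwise and boundedly, where $c_2=\frac1{2\pi}$ and $c_d=0$ for $d\ge3$.

Fix $v_0\in\R^d$ and translate $\eta,\eta_R,\Phi_R$ by $v_0$, keeping the notation. Take $\beta=R^{-d}$ and $\psi=\varphi_\beta(\zeta)\Phi_R(v)$ in \eqref{mean}. The $x$-transport term vanishes. Since $d\ge2$, the function $(b-v)\cdot\nabla\Phi_R+\Delta\Phi_R$ is bounded uniformly in $R$. The It\^o correction gives
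\[
\la\chi,a\Delta_v\psi\ra=\frac18\int F_1U_\beta(f)(\eta_R-\eta)\dd z,\qquad U_\beta(f)=\int_0^f\varphi_\beta(\zeta)\frac{\mathrm d\zeta}\zeta .
\]
Here $\log_+(f/2\beta)\le U_\beta(f)\le f/\beta$, so $U_\beta(f)\eta_R\le Cf$. Dropping the measure term, we obtain
\begin{equation}\label{green}
\E\la\chi(t),\varphi_\beta\Phi_R\ra+\frac18\E\int_0^t\!\int F_1\eta\,U_\beta(f)\dd z\dd s\le\E\int f_0\Phi_R\dd z+C+C\|\Phi_R\|_\infty\cR_\beta .
\end{equation}
Divide by $\log R$ and let $R\to\infty$. On $\{f>0\}$ we have $\liminf U_\beta(f)/\log R\ge d$. By Fatou's lemma and \eqref{Rbeta},
\[
\frac d8\,\E\int_0^t\!\int F_1(x)\eta(v)\one_{\{f>0\}}\dd z\dd s\le c_d\,\E\big(\|f_0\|_1-\|f(t)\|_1\big).
\]
The centre and the radius of $\eta$ are arbitrary, so both assertions follow.
\end{proof}

\begin{remark}
The extinction is also visible in the regularized equations. Let $d\ge3$, let $\sigma_n\to\sqrt{\cdot}$ in $C^1_{\rm loc}((0,\infty))$ with $\sigma_n'^2\le C/\zeta$, and let $f_n$ be corresponding solutions with uniformly bounded mass. Then \eqref{green} holds with $4\int_0^{f_n}\varphi_\beta\sigma_n'^2\dd\zeta$ in place of $U_\beta(f)$, and its right-hand side is bounded uniformly in $n$ and $\beta$. Letting $n\to\infty$ and then $\beta\to0$ gives $\E\int_0^T\int F_1\eta\one_{\{f_n>\eps\}}\dd z\dd s\to0$ for every $\eps>0$.
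\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-2}\,{\rm(iii)}]
Suppose that $f$ is mass-preserving. By (i) and (ii), $f=0$ almost everywhere on $\{F_1>0\}$, and so $a\chi=0$. Fix $t\in(0,T)$ such that, almost surely, $\chi(t)$ is the kinetic function of $f(t)$, $\|f(t)\|_1=\|f_0\|_1$, and $f(t)=0$ on $\{F_1>0\}$. Taking $\psi=\varphi_\beta$ in \eqref{mean} gives
\begin{equation}\label{p0}
\E\int_0^t\varphi_\beta'\dd p\le\E\int f(t)\wedge2\beta\dd z+C\cR_\beta\longrightarrow0\qquad\text{as }\beta\to0 .
\end{equation}

Some $e_k$ is not identically zero. Choose $0\le q\in C_c^\infty(\R^{2d})$, not identically zero, supported in the open set $\{e_k\ne0\}$. Let $\cL_0=v\cdot\nabla_x-v\cdot\nabla_v+\Delta_v$, and let $g(s)=e^{(t-s)\cL_0}q$ for $s\in[0,t]$. The operator $\cL_0$ generates a Gaussian process whose transition laws are nondegenerate at positive times. Hence $g$ is smooth, is a Schwartz function of $z$ uniformly in $s$, and satisfies $g(0)>0$ everywhere. Let $c=\frac12K^2\|V\|_\infty^2$ and $G=e^{cs}g^2$. Then
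\[
(\partial_s+\cL_0+b\cdot\nabla_v)G=e^{cs}\big(cg^2+2|\nabla_vg|^2+2g\,b\cdot\nabla_vg\big)\ge0 .
\]
Use $\psi=\varphi_\beta G$ in \eqref{mean} on $[0,t]$, and let $\beta\to0$. By \eqref{p0}, \eqref{Rbeta} and $a\chi=0$,
\[
e^{ct}\,\E\int f(t)q^2\dd z\ge\E\int f_0\,g(0)^2\dd z>0 .
\]
The left-hand side is zero, which is a contradiction.
\end{proof}

\section{Optimality of the exponent}\label{sec-7}

\begin{proof}[Proof of Theorem \ref{thm-3}]
Here $F_1=1$ and $F_3=0$. Put $\nu=2d(1-\gamma)-1>0$. Suppose that $f$ is mass-preserving, and set
\[
P(t,\beta)=\E\int f(t)\wedge\beta\dd z,\qquad P_0(\beta)=\E\int f_0\wedge\beta\dd z .
\]
These functions are nondecreasing in $\beta$, and $P(t,c\beta)\le cP(t,\beta)$ for $c\ge1$. Let $\cT$ be the full-measure set of times at which, almost surely, $\chi(t)$ is the kinetic function of $f(t)$ and $\|f(t)\|_1=\|f_0\|_1$.

{\bf The mass at low levels.} The function $\psi=\varphi(e^{-dt}\zeta/\beta)$ satisfies $(\partial_t+\cL)\psi=0$. By \eqref{mean} and conservation of mass, for $t\in\cT$,
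\[
\E\la\chi(t),1-\psi(t)\ra=\E\la\chi_0,1-\psi(0)\ra+\E\int_0^t\partial_\zeta\psi\dd p .
\]
The left-hand side lies between $P(t,\beta)$ and $CP(t,\beta)$. Hence
\begin{equation}\label{Pmono}
P_0(\beta)+P(s,\beta)\le CP(t,\beta)\qquad\text{for }s\le t\text{ in }\cT .
\end{equation}
Next take $\psi=\psi_0(\zeta/\beta)$ in \eqref{mean}, where $\psi_0$ is admissible, equals $1$ on $[9,\infty)$, and has $\psi_0'>0$ on $[1,8]$. Together with \eqref{Pmono}, this gives
\begin{equation}\label{Pmeas}
\E\,p_t([\beta,8\beta])\le C\beta P(t,\beta).
\end{equation}

{\bf A two-level functional.} Let $\beta\le\frac18$, and fix a nonzero function $0\le g\in C_c^\infty((1,2))$. Put
\[
\Theta(\zeta,\zeta')=g\Big(\frac\zeta\beta\Big)g\Big(\frac{\zeta'}{4\beta}\Big),\qquad A(\zeta,\zeta')=2+\tfrac12\big(\sigma'(\zeta)-\sigma'(\zeta')\big)^2 .
\]
On $\supp\Theta$ we have $A\ge c\beta^{2\gamma-2}$ and $\beta|\nabla_{\zeta,\zeta'}A|\le CA$. Write $z-z'=(y,u)$. The fundamental solution of $\partial_sk=(u\cdot\nabla_y+A\Delta_u)k$ is
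\[
k_s(y,u)=A^{-d}s^{-2d}\,\Gamma\big(A^{-1/2}s^{-3/2}y,\ A^{-1/2}s^{-1/2}u\big),
\]
where $\Gamma$ is a fixed nondegenerate Gaussian density. For $0<\eps<h\le1$, let $\cK=\Theta\int_\eps^hk_s\dd s\ge0$. By scaling, uniformly in $\zeta,\zeta'$ and $\eps$,
\begin{equation}\label{Kb}
\|\cK\|_1+\|u\cdot\nabla_u\cK\|_1+\beta\|\nabla_{\zeta,\zeta'}\cK\|_1\le Ch,\qquad\|\nabla_u\cK\|_1\le C\sqrt h,\qquad\Theta k_h\le C\beta^{1+\nu}h^{-2d},
\end{equation}
where the norms are taken in $(y,u)$.

We apply It\^o's product rule to $\la\chi\otimes\chi,\cK\ra$. For tensor-product test functions this follows from \eqref{kin}, with the jumps treated as in Section \ref{sec-4}. It extends by density to compactly supported test functions. After taking expectations, it extends to $\cK$ by the cutoff $\alpha_R(z)\alpha_R(z')$, using \eqref{alpha} and \eqref{Pmeas}. The drift operator is the sum of the two copies of $\cL$ and the covariation term $\sigma'(\zeta)\sigma'(\zeta')\nabla_v\cdot\nabla_{v'}$. Applied to $\cK$, it gives
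\begin{equation}\label{gen}
\Theta(k_h-k_\eps)+\big(b(x)-b(x')-u\big)\cdot\nabla_u\cK+d\,(\zeta\partial_\zeta+\zeta'\partial_{\zeta'})\cK .
\end{equation}

We estimate the terms for $t\in\cT$. In one copy of $\chi$ we use $\chi\le1$, and we integrate out $z-z'$ and the corresponding level by \eqref{Kb}. By \eqref{Pmono} and \eqref{Pmeas}, the initial value, the two measure terms and the last two terms of \eqref{gen} contribute at most $C\sqrt h\,\beta P(t,\beta)$ in expectation. Moreover,
\[
\la\chi\otimes\chi,\Theta k_h\ra\le C\beta^{1+\nu}h^{-2d}K\int f\wedge8\beta\dd z .
\]
The value of the functional at time $t$ is nonnegative. Finally, $k_\eps$ is an approximate identity, so
\[
\lim_{\eps\to0}\la\chi\otimes\chi,\Theta k_\eps\ra=\iint\Theta\,|\{f>\zeta'\}|\dd\zeta\dd\zeta'\ge c\beta^2|\{f>8\beta\}| .
\]
By Fatou's lemma,
\begin{equation}\label{nash}
\beta\,\E\int_0^t|\{f(s)>8\beta\}|\dd s\le C\big(\sqrt h+\beta^\nu h^{-2d}\big)P(t,\beta).
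\end{equation}

{\bf Conclusion.} Choose $h=\beta^{\nu/(4d)}$ and put $\nu'=\nu/(8d)$. The right-hand side of \eqref{nash} is then at most $C\beta^{\nu'}P(t,\beta)$. For $\beta_0\le1$, integrate against $\mathrm d\beta/\beta$ over $(0,\beta_0/8)$. This gives
\[
Q(t):=\int_0^tP(s,\beta_0)\dd s\le C\beta_0^{\nu'}P(t,\beta_0)=C\beta_0^{\nu'}Q'(t)\qquad\text{for almost every }t .
\]
By \eqref{Pmono}, $Q(T/2)\ge cP_0(\beta_0)\ge c\beta_0P_0(1)$. Therefore
\[
KT\ge Q(T)\ge c\beta_0P_0(1)\exp\big(c\beta_0^{-\nu'}\big).
\]
Since $P_0(1)>0$, this is impossible for small $\beta_0$.
\end{proof}

\end{document}
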